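\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Simultaneous asymptotic smoothness and convexity]
{Power type asymptotically uniformly smooth norms \\ which preserve asymptotic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that a Banach space has an equivalent $p$-asymptotically uniformly smooth norm exactly when it satisfies $\ell_p$ upper tree estimates. We show that for separable spaces the new norm can be taken almost isometric to the given one and with, up to constants, no smaller modulus of asymptotic uniform convexity. We also prove that if a separable space, or a reflexive space of any density, has one equivalent norm which is $p$-asymptotically uniformly smooth and another which is $q$-asymptotically uniformly convex, then it has an equivalent norm with both properties. The reflexive case answers a question of Dilworth, Kutzarova, Lancien, and Randrianarivony.
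\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many non-embedding results in the non-linear theory of Banach spaces come from comparing an asymptotic modulus of a norm with the geometry of a metric space (see \cite{BKL}, \cite{BZ}, \cite{KR}, and the monograph \cite{BL}). Since the moduli change with the norm, the strength of such a result depends on the renorming theorem which precedes it. For smoothness, the sharp exponent is given by a theorem of Causey \cite[Theorem 1.1]{C1}, which is proved for operators and which for spaces reads as follows: if $1<p<\infty$, then $X$ has an equivalent $p$-asymptotically uniformly smooth ($p$-AUS) norm if and only if $X$ satisfies $\ell_p$ upper tree estimates. Transfinite versions appear in \cite{C2}, and a version for trees of finite height in \cite{CFL}. None of these theorems says what happens to the modulus $\delta$ of asymptotic uniform convexity during the renorming. Yet some applications, such as estimates for property $(\beta)$ of Rolewicz, need both moduli of a single norm. Our first result is that the optimal smoothness can be had without giving up any convexity. The terminology is recalled in Section 2.

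\begin{theorem}\label{main1}
Let $(X,\|\cdot\|)$ be a separable Banach space and let $1<p<\infty$. Then $X$ satisfies $\ell_p$ upper tree estimates if and only if for every $\ee>0$ there exist a $p$-AUS norm $|\cdot|$ on $X$ and $c\in(0,1)$ such that $\|\cdot\|\leqslant|\cdot|\leqslant(1+\ee)\|\cdot\|$ and
$$\delta_{|\cdot|}(\tau)\geqslant c\,\delta_{\|\cdot\|}(c\tau)\qquad(0<\tau\leqslant 1).$$
\end{theorem}

Here $X$ need not be reflexive, and nothing is assumed about the function $\delta_{\|\cdot\|}$. For $q$-asymptotically uniformly convex ($q$-AUC) norms we can also treat reflexive spaces of any density.

\begin{theorem}\label{main2}
Let $X$ be separable or reflexive, and let $1<p,q<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ satisfies $\ell_p$ upper tree estimates and has an equivalent $q$-AUC norm.
\item $X$ has an equivalent norm which is both $p$-AUS and $q$-AUC.
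\item For every $\ee>0$, every equivalent norm on $X$ is $(1+\ee)$-equivalent to a norm which is both $p$-AUS and $q$-AUC.
\end{enumerate}
\end{theorem}

The closest earlier result was obtained by Asplund averaging.

\begin{theorem}\cite[Lemma 4.3]{DKLR}\label{old}
A reflexive space with an equivalent $p$-AUS norm and an equivalent $q$-AUC norm has an equivalent norm which is $p$-AUS and $4q$-AUC.
\end{theorem}

It is asked in \cite[Remark 4.4]{DKLR} whether both exponents can be kept. Theorem \ref{main2} gives a positive answer. For spaces which are separable \emph{and} reflexive, the implication $(i)\Rightarrow(ii)$ can already be deduced from the literature. Odell and Schlumprecht \cite{OS} embed such a space into one with a finite dimensional decomposition having upper $\ell_p$ and lower $\ell_q$ estimates, and the latter can be renormed following Prus \cite{P} (see \cite{JLPS}). That route is closed for general separable spaces. Indeed, a decomposition with lower $\ell_q$ estimates forces the Radon--Nikod\'ym property, while the predual of the James tree space fails this property, is $2$-AUS, and is asymptotically uniformly convex by \cite{G}. The analogous problem for uniform smoothness and uniform convexity was recently solved by Fang, Hu, Bao, and Liu \cite{FHBL}. Their proof translates a fixed martingale by the perturbing vector. This step is not available for asymptotic moduli, where it would interchange two weak limits.

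We use Causey's theorem as our starting point. As in \cite{GKL} and \cite{C1}, our norms come from optimizing over sequences whose terms are successively far out. The main new ingredient is a game in $X^*$, described in Section 3, which produces sequences of functionals satisfying an upper estimate on \emph{every} interval of indices. Its analysis borrows from Ekeland's variational principle \cite{E} and from stopping time arguments of John--Nirenberg type \cite{JN}. Theorem \ref{main1} is proved in Section 4. In the last section we treat reflexive spaces, by adapting the norm of Prus to Markushevich bases. This has the following consequence, in which $q'$ is the exponent conjugate to $q$.

\begin{corollary}\label{beta}
Let $X$ be reflexive and $1<p,q<\infty$. Then $X$ has an equivalent norm which is both $p$-AUS and $q$-AUC if and only if $X$ satisfies $\ell_p$ upper tree estimates and $X^*$ satisfies $\ell_{q'}$ upper tree estimates. In this case $X$ has an equivalent norm with property $(\beta)$ of power type $p(q-1)/(p-1)$.
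\end{corollary}

Our results concern spaces rather than operators. We have not been able to decide whether Theorem \ref{main2} holds for spaces which are neither separable nor reflexive.

\section{Definitions and first reductions}

All Banach spaces are infinite dimensional, all finite codimensional subspaces are closed, and all nets are bounded. We take the scalars to be real; for complex spaces see Remark \ref{complex}. We fix $1<p<\infty$ and write $s=p/(p-1)$. A norm and its dual norm are denoted by the same symbol.

The moduli of asymptotic uniform smoothness and convexity of $(X,\|\cdot\|)$ are
\begin{align*}
\rho(\sigma)&=\sup\Bigl\{\limsup_\lambda\|x+z_\lambda\|-1: x\in S_X,\ (z_\lambda)\subset\sigma B_X\text{ weakly null}\Bigr\},\\
\delta(\tau)&=\inf_{x\in S_X}\ \sup_{\dim X/Z<\infty}\ \inf_{z\in S_Z}\|x+\tau z\|-1.
\end{align*}
Equivalently, $\delta(\tau)$ is the infimum of $\liminf_\lambda\|x+z_\lambda\|-1$ over $x\in S_X$ and weakly null nets with $\|z_\lambda\|\geqslant\tau$. The function $\delta$ is non-decreasing and $0\leqslant\delta(\tau)\leqslant\tau$. The norm is $q$-\emph{AUC} if $\inf_{0<\tau\leqslant1}\delta(\tau)/\tau^q>0$, and $p$-\emph{AUS} if $\sup_{\sigma>0}\rho(\sigma)/\sigma^p<\infty$. By \cite[Proposition 2.1]{C1}, the latter holds if and only if there is $C$ such that
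\begin{equation}\label{tp}
\limsup_\lambda\|x+z_\lambda\|^p\leqslant\|x\|^p+C^p\sigma^p
\end{equation}
for all $x\in X$, $\sigma>0$, and weakly null $(z_\lambda)\subset\sigma B_X$.

Let $\mathcal D$ be a basis of weak neighborhoods of $0$. The space $X$ \emph{satisfies $\ell_p$ upper tree estimates} if there is $C$ such that every family $(x_t)_{t\in\mathcal D^{<\nn}}\subset B_X$ with $x_{(U_1,\ldots,U_n)}\in U_n$ has a branch $C$-dominated by the $\ell_p$ basis (see \cite[Section 3]{C1}). We use this property only through Causey's theorem, quoted above.

If $(w_\lambda)$ is weakly null, or weak$^*$ null in a dual space, and $F$ is a finite dimensional subspace, then lower semicontinuity of the norm gives
\begin{equation}\label{half}
\liminf_\lambda\bigl(2\dist(w_\lambda,F)-\|w_\lambda\|\bigr)\geqslant0.
\end{equation}
The next lemma is a form of the usual duality (compare \cite[Proposition 2.1]{DKLR}).

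\begin{lemma}\label{dual}
If $\|\cdot\|_1$ is a $p$-AUS norm on $X$, there is $\kappa\in(0,1]$ such that for every $u\in X^*$ and every weak$^*$ null net $(w_\lambda)$,
$$\liminf_\lambda\bigl(\|u+w_\lambda\|_1^s-\kappa\|w_\lambda\|_1^s\bigr)\geqslant\|u\|_1^s.$$
\end{lemma}

\begin{proof}
We may assume that $\|u+w_\lambda\|_1\to a$ and $\|w_\lambda\|_1\to b$. By \eqref{half}, after passing to a subnet there is a weakly null net with $\|z_\lambda\|_1\leqslant1$ and $\liminf w_\lambda(z_\lambda)\geqslant b/2$. Evaluating $u+w_\lambda$ at $x+tz_\lambda$ and using \eqref{tp}, we get $u(x)+tb/2\leqslant a(\|x\|_1^p+C^pt^p)^{1/p}$ for all $x\in X$ and $t\geqslant0$. Hence $a^s\geqslant\|u\|_1^s+(b/2C)^s$.
\end{proof}

For the rest of this section, $(X,\|\cdot\|)$ has an equivalent $p$-AUS norm $\|\cdot\|_1$. Let $M$ be a large multiple of $\|\cdot\|_1^s$ on $X^*$. Then for some constant $L$, all $u\in X^*$, and all weak$^*$ null nets $(w_\lambda)$,
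\begin{equation}\label{M}
2\|u\|^s\leqslant M(u)\leqslant L\|u\|^s,\qquad \liminf_\lambda\bigl(M(u+w_\lambda)-\|w_\lambda\|^s\bigr)\geqslant M(u).
\end{equation}
We will also use the elementary inequality
\begin{equation}\label{young}
b\sigma-\eta b^s\leqslant\eta^{1-p}\sigma^p\qquad(b,\sigma\geqslant0,\ \eta>0).
\end{equation}

\begin{lemma}\label{smooth}
Let $G:X^*\to[0,\infty]$ be weak$^*$ lower semicontinuous and not identically $\infty$. Let $v\in X^*$, $\eta>0$, and
$$\varphi(x)=\sup_{u\in X^*}\bigl\{|(v+u)(x)|-G(u)-\eta M(u)\bigr\}.$$
Then $\limsup_\lambda\varphi(x+z_\lambda)\leqslant\varphi(x)+\eta^{1-p}\sigma^p$ for all $x\in X$ and weakly null $(z_\lambda)\subset\sigma B_X$.
\end{lemma}

\begin{proof}
Fix $\ee>0$ and choose $u_\lambda$ attaining $\varphi(x+z_\lambda)$ to within $\ee$. These functionals are bounded. Pass to a subnet along which $\varphi(x+z_\lambda)$ tends to its upper limit, $u_\lambda\to u$ weak$^*$, and $\|u_\lambda-u\|\to b$. Then
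$$|(v+u_\lambda)(x+z_\lambda)|\leqslant|(v+u)(x)|+b\sigma+o(1).$$
Moreover $\liminf G(u_\lambda)\geqslant G(u)$, and $\liminf M(u_\lambda)\geqslant M(u)+b^s$ by \eqref{M}. So the upper limit is at most $\varphi(x)+b\sigma-\eta b^s+\ee$, and \eqref{young} applies.
\end{proof}

Both theorems will be reduced to the construction of a convex function.

\begin{proposition}\label{gauge}
Let $\omega:(0,1]\to[0,\infty)$ be non-decreasing. Let $f:X\to[0,\infty)$ be convex, even, and bounded on bounded sets, with $f(0)=0$. Suppose there is $C\geqslant1$ such that for all $x\in B_X$, $0<\sigma\leqslant1$, and weakly null $(z_\lambda)$,
\begin{align}
\limsup_\lambda f(x+z_\lambda)&\leqslant f(x)+C\sigma^p&&\text{if }\|z_\lambda\|\leqslant\sigma\text{ for all }\lambda,\tag{S}\\
\liminf_\lambda f(x+z_\lambda)&\geqslant f(x)+\omega(\sigma)&&\text{if }\|z_\lambda\|\geqslant C\sigma\text{ for all }\lambda.\tag{C}
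\end{align}
Then for every equivalent norm $\|\cdot\|_0$ and every $\ee>0$ there are a $p$-AUS norm $|\cdot|$ and $c\in(0,1)$ such that $\|\cdot\|_0\leqslant|\cdot|\leqslant(1+\ee)\|\cdot\|_0$ and $\delta_{|\cdot|}(\tau)\geqslant c\,\omega(c\tau)$ for $0<\tau\leqslant1$.
\end{proposition}

\begin{proof}
By scaling, assume $\|x\|\leqslant\|x\|_0$ for all $x\in X$. Let $\varphi$ be as in Lemma \ref{smooth}, with $v=0$ and $G=\|\cdot\|_0^s/s$. There is $\theta\geqslant1$, which tends to $1$ as $\eta\to0$, such that $\|x\|_0^p\leqslant\theta p\,\varphi(x)\leqslant\theta\|x\|_0^p$. Put $F=\theta p\,\varphi+\eta f$, and let $|\cdot|$ be the gauge of $\{F\leqslant1\}$. For small $\eta$ we have $\|\cdot\|_0\leqslant|\cdot|\leqslant(1+\ee)\|\cdot\|_0$.

By Lemma \ref{smooth}, $F$ satisfies (S) with a larger constant. Since $\varphi$ is weakly lower semicontinuous, $F$ satisfies (C) with $\eta\omega$ in place of $\omega$. If $|x|=1$, then $x\in B_X$ and $F(x)=1$. Convexity and $F(0)=0$ give $|y|\leqslant\max\{1,F(y)\}$, so (S) shows that $|\cdot|$ is $p$-AUS. If $\Lambda$ is the $|\cdot|$-Lipschitz constant of $F$ on $\{|\cdot|\leqslant2\}$, then $F(y)\leqslant1+\Lambda\max\{0,|y|-1\}$ on this set. So (C) gives the estimate for $\delta_{|\cdot|}$.
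\end{proof}

Such a function $f$ is Lipschitz on bounded sets, so (S) and (C) need only be checked for $x$ in a dense subset of $B_X$.

\begin{rem}\label{complex}\upshape
For a complex space, apply our results to the underlying real space and replace the resulting norm by $\frac1{2\pi}\int_0^{2\pi}|e^{i\theta}x|\,d\theta$. By compactness of the circle, the asymptotic inequalities for $|e^{i\theta}x+e^{i\theta}z_\lambda|$ hold uniformly in $\theta$. Thus they pass to the average, with different constants, and the distance to the given complex norm does not increase.
\end{rem}

\section{A game in the dual space}

In this section and the next, $X$ is separable and has an equivalent $p$-AUS norm, and $M$ and $L$ are as in \eqref{M}. Such a space is Asplund \cite{JLPS}, so $X^*$ is separable. Fix finite dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union in $X$, and let $W_n=E_n^\perp$. For every $u\in X^*$ and $\eta>0$, all sufficiently large $n$ satisfy
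\begin{equation}\label{Mn}
M(u+w)\geqslant M(u)+\|w\|^s-\eta\qquad(w\in W_n).
\end{equation}
Indeed, the first part of \eqref{M} gives this when $\|w\|$ is large, and the second part gives it on bounded sets. Put
$$N(u)=2L\max\{1,\|u\|\}^s,\qquad\Psi_c=N-cM\quad(0<c\leqslant1),$$
and note that $\Psi_c\geqslant M$. When a functional $u$ is replaced by $u+w$, we write $\Delta M=M(u+w)-M(u)$, and similarly for $N$ and $\Psi_c$.

The purpose of what follows is this. Asymptotic convexity lets us replace a functional $u$ by $u+w$, where $w$ sees a given far out vector and $\Delta N$ is small (Lemma \ref{insert}). Without reflexivity we have no good bound for $\|w\|$, and large increments spoil smoothness. We do have such a bound at certain stable points. We therefore keep moving $u$ to stable points. This must be done slowly, and in the meantime the increments are stored elsewhere.

We say $u$ is $c$-\emph{stable} if $\lim_n\inf_{w\in W_n}\Psi_c(u+w)=\Psi_c(u)$. By \eqref{Mn}, a $c$-stable functional is $c'$-stable for all $0<c'<c$.

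\begin{lemma}\label{stable}
For every $u\in X^*$, $0<c\leqslant1$, and $n\in\nn$, there is $w\in W_n$ such that $u+w$ is $c$-stable, $\Delta M\geqslant0$, and $\Delta N\leqslant c\,\Delta M$.
\end{lemma}

\begin{proof}
If $u$ is $c$-stable, take $w=0$. Otherwise there is $d>0$ such that $\inf_{u+W_m}\Psi_c<\Psi_c(u)-d$ for all $m$. Since $\|u|_{E_m}\|\to\|u\|$, we may increase $n$ so that $N\geqslant N(u)-d$ on $u+W_n$. Choose $u_1\in u+W_n$ with $\Psi_c(u_1)\leqslant\Psi_c(u)-d$, and set $n_0=n$. Given $u_k$, choose $n_k>n_{k-1}$ so that \eqref{Mn} holds for $u_k$, $n_k$, and $\eta=2^{-k}$. Then choose $u_{k+1}\in u_k+W_{n_k}$ with
$$\Psi_c(u_{k+1})\leqslant\min\Bigl\{\Psi_c(u_k),\ 2^{-k}+\inf_{u_k+W_{n_k}}\Psi_c\Bigr\}.$$
The numbers $M(u_k)\leqslant\Psi_c(u_1)$ are bounded, and $M(u_l)\geqslant M(u_k)+\|u_l-u_k\|^s-2^{-k}$ for $l>k$. Hence $(M(u_k))$ converges and $(u_k)$ is Cauchy. Its limit $u'$ lies in each $u_k+W_{n_k}$ and satisfies $\Psi_c(u')\leqslant2^{-k}+\inf_{u'+W_{n_k}}\Psi_c$, so $u'$ is $c$-stable. For $w=u'-u$ we have $\Delta N-c\,\Delta M\leqslant-d\leqslant\Delta N$, which gives both inequalities.
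\end{proof}

Fix a $1$-stable functional $u_0$. Let $K=2^{10}$ and
$$c_{i,j}=1-2^{j-i-1}\qquad(0\leqslant j\leqslant i).$$
These numbers decrease in $j$, and $c_{i,i}=1/2$.

\medskip\noindent\textbf{Positions.} A position consists of \emph{counters} $R_1,R_2,\ldots\geqslant0$ and \emph{registers} numbered $i=0,1,2,\ldots$. Register $i$ is a partition of $[0,1)$ into finitely many intervals, called \emph{cells}. Each cell has a \emph{value} in $X^*$ and a \emph{label} in $\{0,\ldots,i+1\}$. If the label is $j\leqslant i$, the value is required to be $c_{i,j}$-stable. The values in register $i$ define a step function $\xi_i:[0,1)\to X^*$.

Initially all counters are zero, and each register has one cell, with value $u_0$ and label $0$. Each step will change only finitely many registers and counters. The \emph{level} of a position is the largest $j$ such that some cell has label $j$ or $R_j>0$.

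\medskip\noindent\textbf{Steps.} In the $l$th step the player names positive integers $m,n,e$. The \emph{duration} of the step is $\beta=2^{-m}$. We require that $n>m$, that $n$ exceed all integers $m,n,n',e$ from earlier steps ($n'$ is defined below), and that \eqref{Mn} hold with $\eta=2^{-l}\beta$ for each of the finitely many values $u$ in the current position. For any $m$, all large $n$ are allowed. The step has two phases.

The first phase lasts for $\beta$ units of time. Until the time is used up, we repeat the following, where $j$ is the current level.
\begin{enumerate}[(a)]
\item If $j=0$, we let the remaining time pass.
\item If $j\geqslant1$ and a cell $P$ in some register $i$ has label $j$, we \emph{correct} one such cell. Let $u$ be its value, and let $w\in W_n$ be given by Lemma \ref{stable} with $c=c_{i,j-1}$. We give $P$ the value $u+w$ and the label $j-1$. This takes time
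$$K^{-1}4^{i-j+1}|P|\,\Delta M.$$
If less time is left, we split $P$ in two and correct only one part, whose length is chosen to use exactly the remaining time.
\item If $j\geqslant1$ and no cell has label $j$, we \emph{wait}: $R_j$ decreases at unit speed until it vanishes or the time is used up.
\end{enumerate}
In each case we say the time is \emph{spent at level} $j$. Whenever time $t$ is spent at a level $j\geqslant2$, we add $2t$ to $R_{j-1}$. The level never increases during this phase, and each level needs only finitely many operations. Let $k=k_l$ be the level at the end of the phase.

The second phase takes no time and changes only register $k$. Its cells $P$ have values $u_P$ and labels $j_P\leqslant k$. By \eqref{Mn} and stability, we can choose $n'\geqslant n$ such that for all $P$, all $w\in W_{n'}$, and all $j_P\leqslant j\leqslant k$,
\begin{equation}\label{check}
M(u_P+w)\geqslant M(u_P)-\beta,\qquad\Psi_{c_{k,j}}(u_P+w)\geqslant\Psi_{c_{k,j}}(u_P)-\beta.
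\end{equation}
The set
$$V=\bigl\{(w_P)_P: w_P\in W_{n'}\text{ and }N(u_P+w_P)\leqslant N(u_P)+\beta\text{ for all }P\bigr\}$$
is non-empty and weak$^*$ compact. Fix a norm dense sequence in $V$, and let $(w_P)_P$ be its $e$th term. We give each $P$ the value $u_P+w_P$ and the label $k+1$. We call this an \emph{insertion}. By \eqref{check}, applied with $j=k$, on every cell an insertion satisfies
\begin{equation}\label{ins}
\Delta N\leqslant\beta,\qquad-\beta\leqslant\Delta M\leqslant4\beta.
\end{equation}

All auxiliary choices above are fixed once and for all as functions of the earlier steps and of $m,n$. A \emph{play} is a finite, possibly empty, sequence of steps; it is determined by the integers named. We write $\beta_l,n_l,n_l'$ for the data of step $l$, and $y_l\in W_{n_l}$ for the total change of the integrals $\int\xi_i$, summed over $i$, during that step. For an interval $I$ of steps, let $\beta(I)=\sum_{l\in I}\beta_l$. The rules have the following immediate consequences.
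\begin{enumerate}[(i)]
\item All time in step $l$ is spent at levels at least $k_l$.
\item $k_1=0$ and $k_{l+1}\leqslant k_l+1$. As the first change to a register is an insertion, register $i$ can change in step $l$ only if $i<l$.
\item All changes of values from step $l$ on lie in $W_{n_l}$, and all changes from the insertion of step $l$ on lie in $W_{n_l'}$.
\end{enumerate}

The next lemma says that in any interval the time spent at a level decays geometrically above the lowest level reached.

\begin{lemma}\label{levels}
Let $I$ be a non-empty interval of steps in a play and let $k=\min_{l\in I}k_l$. For $j\geqslant k$, the time spent at level $j$ during $I$ is at most $4\cdot2^{k-j}\beta(I)$.
\end{lemma}

\begin{proof}
Fix $d\in I$ with $k_d=k$. Just before the insertion of step $d$, all labels are at most $k$, and $R_j=0$ for all $j>k$.

Let $T'_j$ be the time spent at level $j$ in the steps $l\in I$ with $l\leqslant d$. For $j>k$, these steps add $2T'_{j+1}$ to $R_j$, and all of it is removed by waiting at level $j$. So $T_j'\geqslant2T'_{j+1}$ for $j>k$, and therefore $T'_j\leqslant2\cdot2^{k-j}\beta(I)$ for $j\geqslant k$.

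Now let $T_j$ be the time spent at level $j$ in the steps $l\in I$ with $l>d$. Let $J_i$ be the sum of the $\beta_l$ over those $l\in I$ with $l\geqslant d$ and $k_l=i$. We claim that
\begin{equation}\label{rec}
T_j\leqslant2T_{j+1}+\frac{12}{K}\sum_{i\geqslant j-1}8^{i-j+1}J_i\qquad(j\geqslant k+2).
\end{equation}
Since $R_j$ starts at zero, the time spent waiting at level $j$ is at most $2T_{j+1}$. Corrections at level $j$ involve only registers $i\geqslant j-1$. Fix such an $i$ and put $c=c_{i,j-2}$. Call register $i$ \emph{clean} if all its labels are at most $j-2$. It is clean just before the insertion of step $d$. Consider a maximal period, from that moment to the end of $I$, in which it is not clean. All of its corrections at level $j$, and all insertions into it, belong to such periods.

The period opens with an insertion into the clean register $i$, say in step $l$. By \eqref{check} and (iii), the total change of $\int\Psi_c(\xi_i)$ over the period, including this insertion, is at least $-\beta_l$. On the other hand, by \eqref{ins}, an insertion in a step of duration $\beta$ adds at most $2\beta$ to this integral. Any correction of register $i$ in the period takes place at a level $j'\geqslant j-1$, and so it satisfies
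$$\Delta\Psi_c\leqslant(c_{i,j'-1}-c_{i,j-2})\,\Delta M\leqslant0.$$
For $j'=j$, the coefficient of $\Delta M$ equals $-2^{j-i-3}$. Let $\mu$ be the total increase of $\int M(\xi_i)$ caused by corrections at level $j$. Summing over the periods, we obtain $2^{j-i-3}\mu\leqslant3J_i$. These corrections therefore take time
$$K^{-1}4^{i-j+1}\mu\leqslant12K^{-1}8^{i-j+1}J_i,$$
which proves \eqref{rec}.

Let $\Sigma=\sum_{j\geqslant k+2}16^{j-k}T_j$, which is a finite sum. By (i), and because step $d$ contributes only to $J_k$,
$$\sum_{i\geqslant k+1}16^{i-k}J_i\leqslant\sum_{j\geqslant k+1}16^{j-k}T_j\leqslant16\beta(I)+\Sigma.$$
Also $\sum_{j\leqslant i+1}16^{j-k}8^{i-j+1}\leqslant32\cdot16^{i-k}$. Multiplying \eqref{rec} by $16^{j-k}$ and summing gives
$$\Sigma\leqslant\frac18\Sigma+\frac{384}{K}\bigl(16\beta(I)+\Sigma\bigr)=\frac12\Sigma+6\beta(I).$$
Hence $\Sigma\leqslant12\beta(I)$. Together with $T_k,T_{k+1}\leqslant\beta(I)$, this yields $T_j\leqslant2\cdot2^{k-j}\beta(I)$ for all $j\geqslant k$. Adding the bounds for $T_j'$ and $T_j$ completes the proof.
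\end{proof}

\begin{proposition}\label{interval}
There is a constant $C_1$, depending only on $p$, such that for every play and every interval $I$ of its steps,
$$\Bigl\|\sum_{l\in I}y_l\Bigr\|\leqslant C_1\beta(I)^{1/s}.$$
\end{proposition}

\begin{proof}
Let $k=\min_{l\in I}k_l$. By (i), only registers $i\geqslant k-1$ change during $I$. Fix one which does, and let $\zeta_i$ be the total change of $\xi_i$ during $I$.

By (i) and Lemma \ref{levels}, the steps in $I$ which insert into register $i$ have total duration at most $8\cdot2^{k-i}\beta(I)$. By \eqref{ins}, their insertions increase $\int M(\xi_i)$ by at most $32\cdot2^{k-i}\beta(I)$. By rule (b) and Lemma \ref{levels}, corrections increase it by at most
$$\sum_{j=k}^{i+1}K4^{j-i-1}\cdot4\cdot2^{k-j}\beta(I)\leqslant4K2^{k-i}\beta(I).$$
Let $l$ be the first step in $I$ which changes register $i$. Then $\zeta_i$ takes values in $W_{n_l}$ by (iii), and $2^{-l}\beta_l\leqslant2^{k-i}\beta(I)$ by (ii). The requirement \eqref{Mn} imposed on $n_l$ now gives
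$$\Bigl\|\int\zeta_i\Bigr\|^s\leqslant\int\|\zeta_i\|^s\leqslant(4K+33)\,2^{k-i}\beta(I).$$
Since $\sum_{l\in I}y_l=\sum_{i\geqslant k-1}\int\zeta_i$, the result follows by taking $s$th roots and summing the geometric series.
\end{proof}

\section{Separable spaces}

The convexity of the original norm, whose modulus we denote by $\delta$, enters only through the following lemma.

\begin{lemma}\label{insert}
Let $E\subset X$ be finite dimensional, $u\in X^*$, $0<\tau\leqslant1$, and $0<b\leqslant\delta(\tau)/2$. There is a finite codimensional subspace $Z$ of $X$ such that for every $z\in Z$ with $\|z\|=\tau$, some $w\in E^\perp$ satisfies
$$w(z)=b,\qquad\|u+w\|\leqslant\max\{1,\|u\|\}+2b.$$
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $(1+\eta)(\|u\|+b)\leqslant\|u\|+2b$. By compactness of $S_E$, there is a finite codimensional $Z\subset\ker u$ with the following two properties: $\|x+z\|\geqslant1+b$ whenever $x\in S_E$, $z\in Z$, and $\|z\|=\tau$; and $\|x\|\leqslant(1+\eta)\|x+z\|$ whenever $x\in E$ and $z\in Z$.

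Let $z\in Z$ with $\|z\|=\tau$. Define $u'$ on $E\oplus\mathbb Rz$ by $u'(x+tz)=u(x)+tb$. If $|t|\geqslant\|x\|$, then $\|x+tz\|\geqslant\|x\|+|t|b$. This follows from convexity when $x\neq0$, and from $b\leqslant\tau$ when $x=0$. So in this case $|u'(x+tz)|\leqslant\max\{1,\|u\|\}\|x+tz\|$. If $|t|<\|x\|$, then
$$|u'(x+tz)|\leqslant(\|u\|+b)\|x\|\leqslant(\|u\|+2b)\|x+tz\|.$$
Extend $u'$ to $X$ by the Hahn--Banach theorem, and let $w=u'-u$.
\end{proof}

For a play $H$ and $x\in X$, define
$$Y_H=\sum_ly_l,\qquad\val_H(x)=|Y_H(x)|-\sum_l\bigl(\beta_l+M(y_l)\bigr),\qquad f(x)=\sup_H\val_H(x).$$

\begin{proposition}\label{sep}
The function $f$ satisfies the hypotheses of Proposition \ref{gauge} with $\omega=\delta/4$.
\end{proposition}

\begin{proof}
Clearly $f$ is convex and even. The empty play shows that $f\geqslant0$. Proposition \ref{interval} and \eqref{young} show that $f(x)\leqslant C_1^p\|x\|^p$. It remains to check (S) and (C) for $x\in B_X\cap E_\nu$, where $\nu\in\nn$.

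We begin with (S). Given a play $H$, let $H'$ be its initial part consisting of the steps with $n_l<\nu$, and let $I$ be the interval of remaining steps. For $l\in I$ we have $y_l(x)=0$. Thus, for any $z\in X$,
\begin{equation}\label{tail}
\val_H(x+z)\leqslant\val_{H'}(x+z)+C_1\beta(I)^{1/s}\|z\|-\beta(I)\leqslant\val_{H'}(x+z)+C_1^p\|z\|^p.
\end{equation}
In a non-empty play with all $n_l<\nu$, there are fewer than $\nu$ steps, and every integer named is less than $\nu$, except perhaps the last $e$. So these plays form finitely many families, within each of which only the last $e$ varies. Consider one family. As $e$ varies, the functional of the last step runs through a norm dense subset of a weak$^*$ compact set $Q$, namely the image of $V$ under a weak$^*$ continuous affine map. The supremum of $\val_{H'}$ over the family is therefore
$$\sup_{y\in Q}\bigl\{|(v+y)(\cdot)|-M(y)\bigr\}-a$$
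for some $v\in X^*$ and some constant $a$. This function is at most $f$. Lemma \ref{smooth} applies to it, with $\eta=1$ and with $G$ equal to $0$ on $Q$ and $\infty$ elsewhere. Since there are finitely many families, \eqref{tail} gives
$$\limsup_\lambda f(x+z_\lambda)\leqslant f(x)+(1+C_1^p)\sigma^p$$
for every weakly null $(z_\lambda)\subset\sigma B_X$.

We turn to (C). Fix $0<\tau\leqslant1$. If $\delta(\tau)=0$, we only need the weak lower semicontinuity of $f$. Otherwise choose $m\in\nn$ such that $\beta=2^{-m}$ satisfies $\delta(\tau)/4<\beta\leqslant\delta(\tau)/2$. Choose a play $H$ with $\val_H(x)>f(x)-\beta$. Since $f$ is even, we may assume $Y_H(x)\geqslant0$. By Proposition \ref{interval}, the total duration $t$ of $H$ satisfies $t\leqslant C_1t^{1/s}+1$. Hence $t\leqslant t_0$ for a constant $t_0$ depending only on $p$.

Begin one more step, with this $m$ and an allowed $n\geqslant\nu$, and carry out its first phase. Let $y'$ be the resulting change in the sum of the integrals of the registers, and let $u_P$, $n'$, $V$ be the data of the second phase. Corrections never increase $\Psi_1$ on a cell, and by \eqref{ins} the insertion of step $l$ increases it by at most $2\beta_l$. Therefore
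$$\|u_P\|^s\leqslant\Psi_1(u_P)\leqslant\Psi_1(u_0)+2t_0.$$
So there is $D\geqslant1$, independent of $x$, $\tau$, and $H$, such that for $0<b\leqslant1$,
$$\|u\|\leqslant\max\{1,\|u_P\|\}+2b\quad\text{implies}\quad N(u)\leqslant N(u_P)+Db.$$
Apply Lemma \ref{insert} to each $u_P$, with $E=E_{n'}$ and $b=\beta/D$. Let $Z$ be the intersection of the resulting subspaces with $\ker Y_H\cap\ker y'$. For each $z\in Z$ with $\|z\|=\tau$, we obtain $(w_P)_P\in V$ with $w_P(z)=b$ for all $P$. The functional $y=y'+\sum_P|P|w_P$ satisfies $y(x)=0$ and $y(z)=b$.

As $e$ varies, the functional of the new step comes arbitrarily close to $y$ in norm. Proposition \ref{interval}, applied to this single step, then gives $M(y)\leqslant LC_1^s\beta$. It follows that for $\theta\geqslant C_2:=D(3+LC_1^s)$,
$$f(x+\theta z)\geqslant\val_H(x)+\theta b-\beta-LC_1^s\beta\geqslant f(x)+\beta.$$
Thus $f(x+z)\geqslant f(x)+\delta(\tau)/4$ for all $z\in Z$ with $\|z\|\geqslant C_2\tau$. The distance from a weakly null net to $Z$ tends to zero, so (C) holds for any $C\geqslant2C_2$.
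\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $X$ satisfies $\ell_p$ upper tree estimates, it has an equivalent $p$-AUS norm by Causey's theorem. Now apply Propositions \ref{sep} and \ref{gauge} with $\|\cdot\|_0=\|\cdot\|$. The converse is contained in Causey's theorem.
\end{proof}

\section{Reflexive spaces}

We use the fact that every reflexive space has a strong Markushevich basis. This follows from Terenzi's theorem for separable spaces \cite{T} by means of projectional resolutions of the identity; see \cite[Section 5.1]{HMVZ}. Applied to $X^*$, where $X$ is reflexive, it gives biorthogonal families $(x_\gamma)_{\gamma\in\Gamma}\subset X$ and $(g_\gamma)_{\gamma\in\Gamma}\subset X^*$, each with dense span, such that
\begin{equation}\label{strong}
u\in\overline{\spn}\{g_\gamma:u(x_\gamma)\neq0\}\qquad(u\in X^*).
\end{equation}
The norm below is modeled on that of Prus \cite{P}. The use of the triangle inequality in $\ell_{q/p}$ follows an argument of Johnson and Schechtman presented in \cite{OS}.

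\begin{proposition}\label{refl}
Let $X$ be reflexive, with a $p$-AUS norm $\|\cdot\|$ and an equivalent $q$-AUC norm, where $1<q<\infty$. There are an equivalent norm $[\cdot]$ and a constant $C$ such that for all $x\in X$, $\sigma>0$, and weakly null $(z_\lambda)$,
\begin{align}
\limsup_\lambda\,[x+z_\lambda]^p&\leqslant[x]^p+C\sigma^p&&\text{if }\|z_\lambda\|\leqslant\sigma\text{ for all }\lambda,\label{rS}\\
\liminf_\lambda\,[x+z_\lambda]^q&\geqslant[x]^q+(\sigma/2)^q&&\text{if }\|z_\lambda\|\geqslant\sigma\text{ for all }\lambda.\label{rC}
\end{align}
Moreover, $p\leqslant q$.
\end{proposition}

\begin{proof}
A normalized weakly null sequence in $X$ has a subsequence with an upper $\ell_p$ and a lower $\ell_q$ estimate, so $p\leqslant q$. Put $r=q'$. By reflexivity and \cite[Proposition 2.1]{DKLR}, the dual $\|\cdot\|_2$ of the $q$-AUC norm is $r$-AUS on $X^*$. For finite $A\subset\Gamma$, let
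$$G_A=\spn\{g_\gamma:\gamma\in A\},\qquad[x]_A=\max\{|u(x)|:u\in G_A,\ \|u\|\leqslant1\}.$$
There is a constant $C_3$ such that for each finite $A\subset\Gamma$, some finite set $\Phi(A)\supset A$ satisfies
\begin{equation}\label{Phi}
\|u+w\|_2^r\leqslant\|u\|_2^r+C_3\|w\|^r+2^{-|A|}
\end{equation}
whenever $u\in G_A$, $\|u\|\leqslant|A|$, $w\in B_{X^*}$, and $w(x_\gamma)=0$ for all $\gamma\in\Phi(A)$. Indeed, counterexamples indexed by the finite subsets of $\Gamma$ would give a weakly null net of functionals $w$, and along a subnet $u$ and $\|w\|$ would converge. For suitable $C_3$, this contradicts \eqref{tp} for $\|\cdot\|_2$. Replacing $\Phi(A)$ by $\bigcup_{B\subset A}\Phi(B)$, we may assume that $\Phi$ preserves inclusions.

Call a sequence $(A_1,\ldots,A_n)$ of non-empty finite subsets of $\Gamma$ \emph{admissible} if
$$A_{k+1}\cap\Phi(A_1\cup\cdots\cup A_k)=\varnothing\qquad(1\leqslant k<n).$$
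The sets in such a sequence are disjoint. Admissibility is preserved by deleting sets and by passing to non-empty subsets. Define
$$[x]=\sup\Bigl\{\Bigl(\sum_{i=1}^n[x]_{A_i}^q\Bigr)^{1/q}:(A_1,\ldots,A_n)\text{ is admissible}\Bigr\}.$$
Sequences of length one show that $[x]\geqslant\|x\|$. If $(A_i)$ is admissible, $u_i\in G_{A_i}$, and $\sum\|u_i\|^r\leqslant1$, then $\|u_1+\cdots+u_k\|\leqslant k\leqslant|A_1\cup\cdots\cup A_k|$. Iterating \eqref{Phi} therefore gives $\|\sum u_i\|_2^r\leqslant\|u_1\|_2^r+C_3+1$. By the duality of $\ell_q$ and $\ell_r$, there is $C_4$ with $[x]\leqslant C_4\|x\|$ for all $x$. So $[\cdot]$ is an equivalent norm. It suffices to prove \eqref{rS} and \eqref{rC} when $x\in\spn\{x_\gamma:\gamma\in D\}$ for a finite set $D$.

For \eqref{rC}, fix an admissible $(A_1,\ldots,A_n)$, and let $D'=D\cup\Phi(A_1\cup\cdots\cup A_n)$. We have $[x+z_\lambda]_{A_i}\to[x]_{A_i}$ for each $i$. Any non-empty finite $B$ disjoint from $D'$ may be appended to the sequence, and it satisfies $[x+z_\lambda]_B=[z_\lambda]_B$. The closed span of $\{g_\gamma:\gamma\notin D'\}$ is the annihilator of $\{x_\gamma:\gamma\in D'\}$. Hence, by \eqref{half},
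$$\sup_B\,[z_\lambda]_B=\dist\bigl(z_\lambda,\spn\{x_\gamma:\gamma\in D'\}\bigr)\geqslant\sigma/2-o(1).$$
Taking the supremum over $(A_1,\ldots,A_n)$ proves \eqref{rC}.

For \eqref{rS}, pass to a subnet along which $[x+z_\lambda]$ tends to its upper limit, and fix $\eta\in(0,1)$. Choose admissible sequences $\mathcal A_\lambda$ attaining $[x+z_\lambda]$ to within $\eta$. At most $|D|$ members of $\mathcal A_\lambda$ meet $D$. Passing to a subnet, we may assume their number $m$ is constant, and we list them in order as $A_{1,\lambda},\ldots,A_{m,\lambda}$. Every other member $A$ satisfies $[x+z_\lambda]_A=[z_\lambda]_A$.

Choose $u_{i,\lambda}\in G_{A_{i,\lambda}}\cap B_{X^*}$ with $u_{i,\lambda}(x+z_\lambda)=[x+z_\lambda]_{A_{i,\lambda}}$. After passing to a further subnet, $u_{i,\lambda}\to u_i$ weakly and $\|u_{i,\lambda}-u_i\|\to b_i$. Lemma \ref{dual} gives $\|u_i\|^s+\kappa b_i^s\leqslant1$. By \eqref{strong}, there are a finite set $B_i\subset\{\gamma:u_i(x_\gamma)\neq0\}$ and $u_i'\in G_{B_i}$ with $\|u_i-u_i'\|<\eta$. Eventually $B_i\subset A_{i,\lambda}$ for all $i$. In particular, the non-empty sets $B_i$ form an admissible sequence, and $u_{i,\lambda}-u_i'\in G_{A_{i,\lambda}}$. By H\"older's inequality,
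\begin{align*}
[x+z_\lambda]_{A_{i,\lambda}}&=u_i(x)+(u_{i,\lambda}-u_i')(z_\lambda)+o(1)\\
&\leqslant\|u_i\|\,[x]_{B_i}+b_i\,[z_\lambda]_{A_{i,\lambda}}+\eta(2\|x\|+\sigma)+o(1)\\
&\leqslant\bigl([x]_{B_i}^p+\kappa^{1-p}[z_\lambda]_{A_{i,\lambda}}^p\bigr)^{1/p}+\eta(2\|x\|+\sigma)+o(1).
\end{align*}
Now take the $\ell_q$ norm over all members of $\mathcal A_\lambda$. Since $\kappa\leqslant1$ and $q\geqslant p$, the triangle inequality in $\ell_{q/p}$ gives
$$[x+z_\lambda]\leqslant\bigl([x]^p+\kappa^{1-p}[z_\lambda]^p\bigr)^{1/p}+\eta+|D|\,\eta(2\|x\|+\sigma)+o(1).$$
As $\eta$ was arbitrary, \eqref{rS} holds with $C=\kappa^{1-p}C_4^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication $(iii)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(i)$ follows from Causey's theorem. Assume $(i)$. By the same theorem, $X$ has an equivalent $p$-AUS norm. If $X$ is separable, equip it with the $q$-AUC norm and take the function $f$ of Proposition \ref{sep}. If $X$ is reflexive, equip it with the $p$-AUS norm and take $f=[\cdot]^q$. This function satisfies (S) by \eqref{rS} and $p\leqslant q$, and it satisfies (C) with $\omega(\sigma)=(\sigma/2)^q$ by \eqref{rC}. In both cases, Proposition \ref{gauge} yields $(iii)$.
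\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
By \cite[Proposition 2.1]{DKLR}, a norm on a reflexive space is $q$-AUC if and only if its dual norm is $q'$-AUS. So the equivalence follows from Theorem \ref{main2} and Causey's theorem applied to $X^*$. A norm on a reflexive space which is both $p$-AUS and $q$-AUC has property $(\beta)$ of power type $p(q-1)/(p-1)$. This is a result of Dilworth, Kutzarova, Randrianarivony, Revalski, and Zhivkov, stated in this form in \cite[Theorem 4.1]{DKLR}.
\end{proof}

\begin{rem}\upshape
There is no case $p=\infty$ of Theorem \ref{main2} to consider, since $c_0$ upper tree estimates are incompatible with the lower $\ell_q$ estimates given by a $q$-AUC norm. The case which remains open is that of spaces which are neither separable nor reflexive. The proof of (S) in Proposition \ref{sep} needs the steps which see a given vector to form an initial part of the play, and this is where separability is used. The proof of \eqref{rS} needs no such ordering, but it relies on weak compactness.
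\end{rem}

\end{document}
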